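# Exact deconvolution of the Tsallis blast-wave model: Pions and quarkonia with arbitrary flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The blast-wave model with the Tsallis distribution is solved for arbitrary flow profile and fireball shape. After weighting by $m^2/m_T^2$, the rapidity-integrated spectrum becomes a one-dimensional convolution of a thermal kernel with the flow distribution. This yields an inversion formula and a sum rule for the mean squared flow velocity. For classical statistics, the spectrum of one hadron separates thermal motion from flow if $T/(q-1)-\mu<m$. If $T/(q-1)-\mu>m$, as for pions, it is always reproduced exactly by a colder source. Bose statistics removes this ambiguity. An exact transform of the rapidity-dependent spectra is also given for any hypersurface, with resonance decays included.

## I. Introduction

Hadron spectra in $pp$ and nuclear collisions are commonly described by the Cooper-Frye formula [1] with a blast-wave model (BWM) of the source [2]. Using the Tsallis distribution (TD) extends this description to high $p_T$ [3]. Grigoryan [4] showed that such a model, with a quadratic velocity profile and an ellipsoidal fireball, describes the $p_T$ and $y$ spectra of pions and quarkonia at $\sqrt s=5$–$13000$ GeV. His main formula is a series of double integrals, and its profile and shape were selected by trial. Later versions add further production components [5], or a mass-dependent $q$ at a fixed linear profile [6].

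Analytic results are more limited. They include the thermodynamic functions of a static Tsallis gas [7] and a first-order expansion in $q-1$ at a single flow velocity [8]. The closest work on the inverse problem is numerical. Stephanov and Yin [9] reconstructed the longitudinal flow by the maximum entropy method, at an assumed temperature and without transverse flow. Guillen and Ollitrault [10] fitted a discretized distribution of the transverse velocity. Resonance decays can be included through precomputed kernels [11]. To our knowledge, the BWM has not been inverted exactly, and it has not been established when a spectrum determines the temperature if the profile is left free.

Here we solve both problems for a class of sources containing the model of Ref. [4], without expanding in $q-1$ or in the velocity. The mathematical tools are classical: in the background is the Abel transform on Lobachevsky space, which preserves convolutions [12,13]. No new fits are made. The few numbers quoted are evaluated by hand from the parametrizations of Ref. [4].

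Section II contains the main formula and its inversion. Section III deals with the parameters, Secs. IV and V with pions and quarkonia, and Sec. VI concludes.

## II. Model description

The invariant yield of a hadron with mass $m$ and degeneracy $g$ is

$$E\frac{d^3N}{d^3p}=\frac{g}{(2\pi)^3}\int p\cdot d\Sigma\;f(p\cdot u).\tag{1}$$

The TD of Ref. [4] can be written as

$$f(E)=(Z^\nu-\xi)^{-q},\qquad Z=\frac{E+\Lambda}{\nu T},\qquad \nu=\frac1{q-1},\qquad \Lambda=\nu T-\mu .\tag{2}$$

Here $\xi=1$ for bosons, with $\mu<m$. For classical statistics $\xi=0$ and $f=Z^{-\nu-1}$. The parameters are constant over the source. We take $\Lambda>-m$ and $\nu>4$; the fits of Ref. [4] have $\nu>9/2$.

We call a source *admissible* if

$$d\Sigma^\mu=(\cosh\eta,0,0,\sinh\eta)\,d\sigma,\qquad d\sigma\ge0,\tag{3}$$

the transverse four-velocity $\vec u_T$ is bounded, and $dV=u\cdot d\Sigma$ has a finite, nonzero integral $V_f$. The shape and the flow are otherwise arbitrary. Azimuthal symmetry and Bjorken flow are not required, and averages over events are allowed. The radial velocity $v$ and its Lorentz factor are defined by $\gamma^2=(1-v^2)^{-1}=1+u_T^2$.

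Choose any transverse axis $x$ and put

$$p_x=m\sinh t,\qquad u_x=\sinh t_u .$$

Let $D(t)$ be the distribution of hadrons in $t$, each counted with weight $m^2/m_T^2$:

$$D(t)=m\cosh t\int dp_y\,\frac{m^2}{m_T^2}\frac{dN}{d^2p_T}.\tag{4}$$

Let $Q$ be the distribution of the measure $(1-v^2)\,dV$ in $t_u$. It has bounded support.

**Result 1.** *For every admissible source,*

$$\boxed{D(t)=\int A(t-t_u)\,Q(dt_u)},\qquad A(t)=\frac{gm^2}{4\pi^2}\int_{m\cosh t}^\infty f(E)\,dE .\tag{5}$$

*Proof.* With $p_\pm=E\pm p_z$ we have $m_T^2=p_+p_-$, so that

$$\frac{p\cdot d\Sigma}{m_T^2}=\frac12\left(\frac{d\Sigma_+}{p_+}+\frac{d\Sigma_-}{p_-}\right).\tag{6}$$

At fixed $t$, the vectors $(E,p_y,p_z)$ and $(u^0,u_y,u_z)$ have Minkowski lengths $M=m\cosh t$ and $\cosh t_u$. In the rest frame of the second vector, write the first as $M(\cosh\chi,\sinh\chi\cos\varphi,\sinh\chi\sin\varphi)$. Then

$$\frac{dp_y\,dp_z}{E}=M\sinh\chi\,d\chi\,d\varphi,\qquad p\cdot u=m(\cosh t\cosh t_u\cosh\chi-\sinh t\sinh t_u).$$

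Each of $p_\pm$ is a scalar product with a null vector, so for some angles $\varphi_\pm$

$$p_\pm=\frac{Mu_\pm}{\cosh t_u}\,[\cosh\chi-\sinh\chi\cos(\varphi-\varphi_\pm)].$$

The integral of the inverse bracket over $\varphi$ equals $2\pi$ for every $\chi$. Changing the variable from $\chi$ to $p\cdot u$ gives

$$\int\frac{dp_y\,dp_z}{E}\frac{f(p\cdot u)}{p_\pm}=\frac{2\pi}{Mu_\pm}\int_{m\cosh(t-t_u)}^\infty f(E)\,dE .$$

Finally, $u_+u_-=\gamma^2$ implies $\frac12(d\Sigma_+/u_++d\Sigma_-/u_-)=(1-v^2)\,dV$. Substitution into Eq. (4) gives Eq. (5). All integrands are nonnegative, so the order of integration is immaterial. ∎

The proof uses only that $f$ is a nonnegative function of $p\cdot u$. It therefore also covers the Boltzmann BWM. For a boost-invariant source, $N$ and $V_f$ are taken per unit rapidity.

Write $\hat F(k)=\int e^{kt}F(t)\,dt$, and similarly for measures. For $|{\rm Re}\,k|<\nu$, Eq. (5) becomes $\hat D=\hat A\hat Q$. The inverse problem is thus solved by

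$$\hat Q(i\lambda)=\hat D(i\lambda)/\hat A(i\lambda),\qquad\lambda\ \text{real}.\tag{7}$$

**Result 2.** *For known $f$, the spectrum $dN/d^2p_T$ determines the distribution of $dV$ in $\vec u_T$. If the longitudinal flow rapidity equals $\eta$ and is bounded, $d^3N/d^2p_Tdy$ determines the joint distribution in $(\vec u_T,\eta)$.*

*Proof.* The zeros of the analytic function $\hat A$ are isolated, so Eq. (7) and continuity fix $Q$ for each axis $x$. A finite measure on the plane is determined by its projections on all axes. This proves the first statement. By linearity the argument also applies to signed measures.

For the second statement, let $P$ be the joint distribution. The spectrum has the form $\int P(d\vec u_T,d\eta)\,K(\vec p_T,y-\eta;\vec u_T)$, where $K$ decays as $e^{-\nu|y-\eta|}$. Put $P_j=\int\eta^jP$ and $K_j=\int\zeta^jK(\vec p_T,\zeta;\vec u_T)\,d\zeta$. Then

$$\int K_0\,dP_j=\int y^j\frac{d^3N}{d^2p_Tdy}\,dy-\sum_{l<j}\binom jl\int K_{j-l}\,dP_l .\tag{8}$$

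The operator with kernel $K_0$ was inverted above, so all $P_j$ follow recursively. These moments determine $P$ because its support is bounded. ∎

For an axially symmetric fireball at proper time $\tau_f$ with increasing $v(r)$, we have $dV/\gamma=\pi\tau_f\,d\eta\,dr^2$. Hence $P$ gives $\tau_fR^2(\eta)$, and $v$ as a function of $\tau_fr^2$. The two functions chosen by trial in Ref. [4] are therefore fixed by the spectrum.

## III. Parameters and their determination

For $\xi=0$ the integral of $f$ in Eq. (5) is $TZ^{-\nu}$. With $c=\Lambda/m$ we obtain

$$A(t)=A_0\,(c+\cosh t)^{-\nu},\qquad A_0=\frac{gm^2T}{4\pi^2}\Big(\frac{\nu T}{m}\Big)^{\nu},\tag{9}$$

$$\hat A(k)=2^\nu A_0\,B(\nu+k,\nu-k)\;{}_2F_1\!\Big(\nu+k,\nu-k;\nu+\tfrac12;\tfrac{1-c}2\Big).\tag{10}$$

To derive Eq. (10), expand in $1-c$ and integrate term by term using $\int e^{kt}(1+\cosh t)^{-\nu}dt=2^\nu B(\nu+k,\nu-k)$. The result extends analytically to all $c>-1$. For $\xi=1$, $Z^{-\nu}$ is replaced by $\sum_{j\ge0}\frac{(q)_j}{(j+1)!}Z^{-(j+1)\nu}$, and each term is transformed in the same way. In the Boltzmann limit $\hat A(k)$ is proportional to the Bessel function $K_k(m/T)$.

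We now average $\hat D=\hat A\hat Q$ over the direction of the axis. If $\sinh t=X\cos\varphi$, the averages of $\cosh2t$ and $\cosh4t$ over $\varphi$ are $1+X^2$ and $(1+X^2)(1+3X^2)$. The value $k=2$ thus gives the familiar $N=\hat A(2)V_f$. With $\theta_k=\hat A(k)/\hat A(2)$, the values $k=0$ and $k=4$ give

$$\Big\langle\frac{m^2}{m_T^2}\Big\rangle=\theta_0\,\big(1-\langle v^2\rangle_V\big),\qquad 1+\frac{3\langle p_T^2\rangle}{m^2}=\theta_4\,\big(3\langle\gamma^2\rangle_V-2\big).\tag{11}$$

The averages on the left are over hadrons and those on the right are over $dV$.

The first relation measures $\langle v^2\rangle_V$ without any assumed profile. Its weight is bounded and suppresses the hard tail. For species with a common flow, $\langle m^2/m_T^2\rangle/\theta_0$ must be the same, which constrains the thermal parameters alone.

In Ref. [4], $v=v_s(r/R_0)^2$ and $r^2<R_0^2(1-\eta^2/\eta_{max}^2)$. Hence $dV\propto\gamma\sqrt{1-v/v_s}\,dv$. Expanding in $v^2$ and integrating gives

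$$\langle\gamma^{2a}\rangle_V=\frac{J_{a+1/2}}{J_{1/2}},\qquad J_a={}_3F_2\big(a,\tfrac12,1;\tfrac54,\tfrac74;v_s^2\big).\tag{12}$$

Both moments in Eq. (11) are then explicit for that model.

Next we let the thermal parameters and the flow both be unknown. Equation (5) gives $D\sim Ce^{-\nu t}$ as $t\to\infty$, with $C>0$, so the spectrum always fixes $q$. The other parameters are encoded in the complex singularities of $A$, which a bounded flow cannot conceal.

**Lemma.** *Let $F$ and $F'$ be holomorphic in the strips $d_*<{\rm Im}\,t<d$ and $d_*<{\rm Im}\,t<d'$, with $d<d'$. Suppose $F$ continues slightly above ${\rm Im}\,t=d$, apart from upward cuts from a finite nonempty set of points $t_j$ on that line. Near each point let $F=(t-t_j)^{-\kappa}H_j(t)$, with $\kappa>0$, $H_j$ holomorphic and $H_j(t_j)\neq0$. Let both functions decay exponentially in $|{\rm Re}\,t|$, locally uniformly in ${\rm Im}\,t$. If $Q\ne0$ and $Q'$ are finite measures of bounded support on the real axis, then $F*Q\ne F'*Q'$ in the common strip.*

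*Proof.* Suppose equality holds. Transforming along a horizontal line gives $\hat F\hat Q=\hat F'\hat Q'$. Move the contours upward. For $\lambda\to+\infty$ and some $\epsilon>0$ we get $\hat F'(i\lambda)=O(e^{-(d+2\epsilon)\lambda})$. Hankel's integral around each $t_j$ gives

$$\hat F(i\lambda)=\lambda^{\kappa-1}e^{-d\lambda}\Big[\sum_jC_je^{i\lambda\,{\rm Re}\,t_j}+O(1/\lambda)\Big],\qquad C_j\neq0 .$$

The sum is bounded and has positive mean square. Its modulus therefore exceeds a positive constant on a set of $\lambda$ of positive lower density. On this set $\hat Q(i\lambda)=O(e^{-\epsilon\lambda})$, and so

$$\int\frac{\ln|\hat Q(i\lambda)|}{1+\lambda^2}\,d\lambda=-\infty .$$

For large $L$, however, $e^{iL\lambda}\hat Q(i\lambda)$ is bounded, holomorphic and not identically zero in the upper half-plane. For such a function this integral is finite [14], which is a contradiction. ∎

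## IV. Neutral and charged pions

### A. Classical statistics

Most Tsallis BWM fits, including Refs. [3,6], use $\xi=0$. For light hadrons this produces an exact ambiguity.

**Result 3.** *Let $\xi=0$ and $\Lambda>m$. For every admissible source there is another one with the same $q$, with $\Lambda'=m$, and with the same $d^3N/d^2p_Tdy$.*

*Proof.* Put $c=\cosh\rho_0$. Feynman's parameter formula gives

$$\int_{x_1}^{x_2}\frac{[(x_2-x)(x-x_1)]^{\nu-1}}{(x+z)^{2\nu}}dx=\frac{B(\nu,\nu)(x_2-x_1)^{2\nu-1}}{[(x_1+z)(x_2+z)]^\nu}.$$

With $x=e^\rho$, $x_{1,2}=e^{\mp\rho_0}$ and $z=e^\chi$ it becomes

$$\int_{-\rho_0}^{\rho_0}\frac{(c-\cosh\rho)^{\nu-1}\,d\rho}{[1+\cosh(\chi-\rho)]^{\nu}}=\frac{C_0}{(c+\cosh\chi)^\nu},\qquad C_0=2^\nu B(\nu,\nu)\sinh^{2\nu-1}\!\rho_0 .\tag{13}$$

From this we derive, for $w=p/m$,

$$\int_{u\cdot u'<c}\frac{d^3u'}{u'^0}\,\frac{(c-u\cdot u')^{\nu-2}}{(1+w\cdot u')^{\nu+1}}=\frac{2\pi C_0}{\nu-1}\,\frac1{(c+w\cdot u)^{\nu+1}} .\tag{14}$$

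Set $w\cdot u=\cosh\chi$ and $u\cdot u'=\cosh\rho$. Angular integration in the rest frame of $u$ turns the left side into

$$\frac{2\pi}{\nu\sinh\chi}\int_{-\rho_0}^{\rho_0}\frac{\sinh\rho\,(c-\cosh\rho)^{\nu-2}}{[1+\cosh(\chi-\rho)]^\nu}\,d\rho .$$

By partial integration, this is $-2\pi/[\nu(\nu-1)\sinh\chi]$ times the $\chi$ derivative of Eq. (13). That proves Eq. (14).

Thus a TD with $\Lambda>m$ is a positive mixture of TDs with $\Lambda'=m$, boosted by rapidities not exceeding $\rho_0$. Inserting this mixture into Eq. (1) defines the second source, which is admissible. ∎

Representing a TD by temperature fluctuations is well known [15], and fluctuating Lorentz factors have also been considered [16]. In Eq. (14) the index $q$ is unchanged and only bounded boosts are used.

The second source has a fluctuating flow. For rapidity-integrated or boost-invariant spectra, fluctuations are not needed. By Result 1 and the uniqueness of the Radon transform, such spectra depend only on the distribution of $\vec u_T$. Any bounded isotropic distribution is realized in an ordinary cylindrical BWM by arranging the velocities in increasing order along $r$.

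At 7 TeV, Ref. [4] gives $T=78$ MeV, $\nu=6.87$ and $\mu\simeq0$ for pions, so $c=3.88$. With $\xi=0$, exactly the same spectrum follows from $T'=m_\pi/\nu\simeq20$ MeV and additional boosts up to $\rho_0=2.03$. Only an assumption about the flow, or another observable, can distinguish the two.

### B. Bose statistics

Reference [4] keeps $\xi=1$ for pions. This turns out to restore uniqueness.

**Result 4.** *Among admissible sources with $\xi=1$, $0\le\mu<m$ and $\Lambda>0$, the spectrum $dN/d^2p_T$ determines $q$, $\mu$, $T$, $V_f$ and the distribution of $\vec u_T$.*

*Proof.* Consider two sources with the same spectrum. They have the same $q$. Differentiating Eq. (5) gives $F*Q=F'*Q'$, where

$$F(t)\propto\sinh t\,(Z^\nu-1)^{-q},\qquad Z=\frac{m\cosh t+\Lambda}{\nu T}.$$

The principal power $Z^\nu$ is holomorphic for $|{\rm Im}\,t|<d_0=\arccos[-\min(c,1)]$, and $d_0>\pi/2$. The equation $Z^\nu=1$ holds at the energies

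$$E_j=\mu+\nu T(e^{2\pi ij/\nu}-1),\qquad|j|<\nu/2 .$$

Each $E_j$ equals $m\cosh t_j$ for exactly one $t_j=a_j+ib_j$ with $0<b_j<\pi$. Those with $b_j<d_0$ are simple zeros of $Z^\nu-1$. They give singularities of the kind in the Lemma, with $\kappa=q$.

We have $b_0=\arccos(\mu/m)\le\pi/2$. For $j\ne0$,

$${\rm Re}\,E_j=m\cosh a_j\cos b_j<\mu,$$

which forces $b_j>b_0$. The lowest singularity is therefore at height $b_0$. The Lemma gives $b_0=b_0'$, that is, $\mu=\mu'$.

Let $b_*=\min_{j\neq0}b_j$. We claim that $b_*<d_0$. For $c\ge1$ this is immediate. For $c<1$, the inequality $b_1\ge d_0$ would imply ${\rm Re}\,E_1\le-\Lambda$. But ${\rm Re}\,E_1=-\Lambda+\nu T\cos(2\pi/\nu)>-\Lambda$, since $\nu>4$.

Now continue $F$ and $F'$ upward, passing to the right of $ib_0$. Because $Q$ and $Q'$ have bounded supports, the identity $F*Q=F'*Q'$ continues along paths with large ${\rm Re}\,t$. It therefore holds throughout $b_0<{\rm Im}\,t<\min(b_*,b_*')$. A second application of the Lemma gives $b_*=b_*'$.

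At fixed $\mu$ and $\nu$ we have $dt_j/dT=(\cosh t_j-\cos b_0)/(T\sinh t_j)$. Its imaginary part is

$$\frac{db_j}{dT}=\frac{\sin b_j\,(\cos b_0\cosh a_j-\cos b_j)}{T\,|\sinh t_j|^2}>0\qquad(j\ne0).$$

Thus $b_*$ increases strictly with $T$, and $T=T'$. Result 2 then fixes the flow and the volume. ∎

### C. Resonance decays and rapidity dependence

Reference [4] assumes that direct and secondary pions have the same spectral shape. Both this assumption and the restriction (3) can be dropped. Take any finite hypersurface with bounded flow. For a future-directed null vector $\ell$, define

$$L_i(k,\ell)=\int dN_i\,(\ell\cdot p/m_i)^{k-1},\qquad|{\rm Re}\,k|<\nu-1,$$

where $\nu$ is the smallest index among the contributing species. For imaginary $k$ and all directions of $\ell$, this is the Fourier transform on Lobachevsky space. It determines the full spectrum in $\vec p_T$ and $y$ [12].

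**Result 5.** *If all species share the hypersurface and the flow, and decays are isotropic, then*

$$L_i=\bar\alpha_i(k)\int u\cdot d\Sigma\,(\ell\cdot u)^{k-1}+\bar\beta_i(k)\int\ell\cdot d\Sigma\,(\ell\cdot u)^{k-2}.\tag{15}$$

*The coefficients do not depend on the flow or the hypersurface. For direct production they are*

$$\alpha=\hat A(k+1),\qquad\beta=\frac{k-1}{2k}\big[\hat A(k-1)-\hat A(k+1)\big].\tag{16}$$

*Proof.* By covariance and homogeneity in $\ell$,

$$\frac{g}{(2\pi)^3}\int\frac{d^3p}{E}\,p^\mu\Big(\frac{\ell\cdot p}m\Big)^{k-1}f(p\cdot u)=\alpha\,u^\mu(\ell\cdot u)^{k-1}+\beta\,\ell^\mu(\ell\cdot u)^{k-2}.$$

The average of $(\cosh\chi-\sinh\chi\cos\vartheta)^{k-1}$ over directions is $S_k(\chi)=\sinh k\chi/(k\sinh\chi)$. Partial integration in the definition of $\hat A$ gives

$$\hat A(k)=\frac{gm^3}{2\pi^2}\int_0^\infty\sinh^2\!\chi\;S_k(\chi)\,f(m\cosh\chi)\,d\chi .$$

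Contraction with $\ell$ yields $\alpha$. Contraction with $u$ yields $\alpha+\beta$ through the identity $2k\cosh\chi\,S_k=(k+1)S_{k+1}+(k-1)S_{k-1}$. This proves Eq. (16).

A decay $R\to i$ with daughter energy $m_i\cosh\chi^*$ in the parent frame multiplies the parent's moment by $S_k(\chi^*)$. With $n_{R\to i}$ the mean number of such daughters,

$$\bar\alpha_i=\alpha_i+\sum_Rn_{R\to i}\,\langle S_k(\chi^*)\rangle\,\bar\alpha_R,$$

and likewise for $\bar\beta_i$. ∎

The presence of two structures is the observation underlying Ref. [11]. In Eq. (15) both multiply ordinary numbers, so the source can be eliminated. Any three species satisfy

$$\det\begin{pmatrix}L_1&\bar\alpha_1&\bar\beta_1\\L_2&\bar\alpha_2&\bar\beta_2\\L_3&\bar\alpha_3&\bar\beta_3\end{pmatrix}=0 .\tag{17}$$

Unless $\bar\alpha_1\bar\beta_2-\bar\alpha_2\bar\beta_1$ vanishes identically, two spectra and the thermal parameters predict the third spectrum with no model of the fireball.

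## V. Quarkonia

For heavy hadrons one may set $\xi=0$. The normalized spectrum then depends on $T$ and $\mu$ only through $\Lambda$. This reparametrization is known [4,17]. Below the threshold of Result 3 it is the only ambiguity.

**Result 6.** *Let $\xi=0$ and $\Lambda<m$. Any other admissible source with $\xi=0$ and the same $dN/d^2p_T$ has the same $q$, $\Lambda$, $V_fT^{\nu+1}$ and normalized distribution of $\vec u_T$.*

*Proof.* The values of $q$ agree. Suppose the values of $c$ differ, and label them so that $c<c'$. Then $c<1$. The lowest singularity of the kernel (9) is at $t=id$, with $d=\arccos(-c)<\pi$ and $\kappa=\nu$. The other kernel is holomorphic up to the height $d'=\arccos[-\min(c',1)]>d$. This contradicts the Lemma, so $c=c'$. The two kernels are then proportional, with $A_0\propto T^{\nu+1}$, and Result 2 completes the proof. ∎

The parametrizations of Ref. [4] give the following values at 7 TeV.

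| | $\pi$ | $\phi$ | $J/\psi$ | $\psi(2S)$ | $\Upsilon(1S)$ |
|---|---|---|---|---|---|
| $\nu$ | 6.9 | 7.2 | 7.5 | 7.3 | 5.8 |
| $\Lambda/m$ | 3.88 | 0.54 | 0.14 | 0.06 | $-0.50$ |

All four quarkonia lie below the threshold $\Lambda/m=1$, and the pion lies well above it.

As a check of the closed forms, take $J/\psi$ at 200 GeV, where $\nu=11.1$, $c=0.016$ and $v_s=0.478$. Euler's transformation of Eq. (10), with $x=(1-c)/2$, gives

$$\theta_4=\frac{(\nu+3)(\nu+2)}{(\nu-3)(\nu-4)}\,\frac{{}_2F_1(-\frac72,\frac92;\nu+\frac12;x)}{{}_2F_1(-\frac32,\frac52;\nu+\frac12;x)}\simeq3.21\times\frac{0.491}{0.847}\simeq1.86 .$$

Equation (12) gives $\langle\gamma^2\rangle_V\simeq1.061$. Equation (11) then yields the rapidity-integrated value $\langle p_T^2\rangle\simeq3.85$ GeV$^2$. This lies between the PHENIX values [18] of $4.14\pm0.18^{+0.30}_{-0.20}$ GeV$^2$ at mid-rapidity and $3.59\pm0.06\pm0.16$ GeV$^2$ at forward rapidity. It is a consistency check, since data at this energy entered the original fit.

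## VI. Conclusion

We have reduced the Tsallis BWM, for any bounded flow and any fireball of the form (3), to the convolution (5). The velocity profile and the fireball shape, which were inputs in Ref. [4], can be reconstructed from the spectra.

The correlation between temperature and flow seen in fits now has a sharp criterion. For classical statistics, one spectrum fixes $T/(q-1)-\mu$ if this quantity is below the hadron mass, and never fixes it if it is above. For bosons with $0\le\mu<m$ and $\Lambda>0$, the Bose factor fixes $T$ and $\mu$ separately. Equations (15)–(17) extend the exact treatment to rapidity-dependent spectra, general hypersurfaces and feed-down.

The uniqueness results concern exact spectra of directly produced hadrons. Since $\hat A(i\lambda)$ decays exponentially, Eq. (7) needs regularization when applied to data with errors. The moments (11) and the relation (17) at real $k$ require no deconvolution and are the natural first applications. The excess of the model near the kinematic limit, noted in Ref. [4], is not addressed here.
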